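\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\La}{\Lambda}
\newcommand{\RL}{R^{\Lambda}}
\newcommand{\EL}{E^{\Lambda}}
\newcommand{\FL}{F^{\Lambda}}
\newcommand{\Qp}{\mathtt Q^{+}}
\newcommand{\sa}{\mathsf a}
\newcommand{\se}{\mathsf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
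\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[A short proof of cyclotomic categorification]
{A short proof of the cyclotomic categorification theorem for quantum
generalized Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B37, 20C08, 18N25}
\keywords{categorification, Khovanov-Lauda-Rouquier algebras, cyclotomic
quotient, quantum generalized Kac-Moody algebras}

\begin{abstract}
Kang, Kashiwara and Oh showed that the cyclotomic Khovanov-Lauda-Rouquier
algebra $\RL$ categorifies the irreducible highest weight module $V(\La)$ of a
quantum generalized Kac-Moody algebra. We give a short proof, which uses no
earlier result on these algebras other than their basis theorem. The
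commutation relations are read off from the leading term of one Laurent
series, and the exactness of the functors is deduced from them.
\end{abstract}

\maketitle

\section*{Introduction}

Khovanov and Lauda \cite{KL09, KL11} and Rouquier \cite{R08} attached to a
symmetrizable Cartan datum a family of graded algebras $R(\beta)$ whose
projective modules categorify the negative half of the quantum group
$U_q(\g)$. A dominant integral weight $\La$ determines quotients $\RL(\beta)$,
and the {\it cyclotomic categorification conjecture} of \cite{KL09} predicted
that these categorify the irreducible module $V(\La)$. After the work of
Brundan-Stroppel \cite{BS11} and Brundan-Kleshchev \cite{BK09} in type $A$, the
conjecture was settled by Kang-Kashiwara \cite{KK12} and, by another method, by
Webster \cite{Web17}. Naisse and Vaz \cite{NV} later recast the argument of
\cite{KK12} in the language of dg-algebras.

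For Borcherds-Cartan data, the algebras $R(\beta)$ were defined by Kang, Oh and
Park \cite{KOP12}. Their relations involve additional polynomials $\cP_i$,
whose geometric origin is explained in \cite{KKP13}. Kang, Kashiwara and Oh
\cite{KKO13} proved the conjecture for these algebras by extending the method
of \cite{KK12}. Other algebras attached to Borcherds-Cartan data are studied in
\cite{TW, KKT}.

In this paper, we give a new proof of the main results of \cite{KKO13}, under
the same hypotheses. Let $\EL_i$ and $\FL_i$ be the restriction and induction
functors between the module categories of $\RL(\beta+\alpha_i)$ and
$\RL(\beta)$. Over any non-negatively graded commutative base ring $\kk$, we
construct the natural isomorphisms which lift the relations
$$[e_i,f_j]=\delta_{ij}\dfrac{K_i-K_i^{-1}}{q_i-q_i^{-1}}$$
(Theorem~\ref{thm:main}), and we show that $\EL_i$ and $\FL_i$ are exact and
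preserve finitely generated projective modules (Theorem~\ref{thm:exact}). When
$\kk_0$ is a field and no $a_{ii}$ vanishes, we obtain isomorphisms of
$U_\A(\g)$-modules (Theorem~\ref{thm:cat})
$$[\Proj(\RL)]\simeq V_\A(\La),\qquad [\Rep(\RL)]\simeq V_\A(\La)^\vee,
\qquad\text{where }\A=\Z[q,q^{-1}].$$

The proofs in \cite{KK12, KKO13} rest on a resolution
$0\to \overline F_i\to F_i\to \FL_i\to0$ by two non-cyclotomic induction
functors. To obtain it, one constructs bimodule maps in both directions between
$\overline F_i$ and $F_i$ by calculations with the braid relations, and
computes their composite. The resolution gives exactness. The commutation
relations then require a second Mackey theorem, for $\overline F_i$, and an
analysis of a map in the resulting snake diagram.

Our proof needs neither $\overline F_i$ nor the resolution, and it makes no
calculation with the braid relations. Put $H=\RL(\beta)$ and
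$\ell=\la h_i,\La-\beta\ra$. We work with a single $(H,H)$-bimodule $X_i$,
which has two sub-bimodules, $H[t]$ and $\omega H[t]$. The two quotients
represent $\FL_i\EL_i$ and $\EL_i\FL_i$. There is a bimodule map
$\theta\colon X_i\to H((t^{-1}))$, commuting with $t$, such that
$$\theta(1)=1,\qquad \theta(\omega)=(\text{unit})\,t^{\ell}+(\text{lower terms}).$$
For $m=\max(0,\ell)$, these two formulas give two descriptions of the bimodule
$\{\xi\in X_i\mid \deg_t\theta(\xi)<m\}$. Their comparison is the commutation
relation, for either sign of $\ell$ and for real and imaginary $i$ alike. As no
exactness has been used, we may then deduce exactness by a short induction.
Finally, we identify the Grothendieck groups directly, without the
categorification of $U^-_\A(\g)$ from \cite{KOP12} on which \cite{KKO13}
relies. Apart from standard facts on nil Hecke algebras and
$U_q(\mathfrak{sl}_2)$, we quote only Proposition~\ref{prop:V} on the module
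$V(\La)$ and the basis theorem (Theorem~\ref{thm:basis}).

Several ingredients are taken from earlier work, and we reprove them in the
form that we need. The Mackey decomposition, the use of intertwiners and the
description of the cyclotomic ideal come from \cite{KK12, KKO13}; see also
\cite{Kas12}. The series $\theta(\omega)$ is, up to a unit, the ratio of the
polynomials called $\mathsf F$ and $\mathsf S$ in \cite[\S5]{KKO13}. Such
series are familiar as generating functions of bubbles
\cite{SVV17, BSW20}. The argument that the Serre relations are automatic is
that of \cite[Appendix B]{KMPY96}, and the triangularity argument in
Section~\ref{sec:cat} is adapted from \cite[Chapter 5]{Kle05} and
\cite[\S3.2]{KL09}. What we believe to be new is the use of $\theta$ on $X_i$
in place of the resolution, and the resulting order of the proof.

The paper is organized as follows. Section~\ref{sec:U} fixes notation for
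$U_q(\g)$ and gives a criterion for recognizing $V(\La)$.
Section~\ref{sec:R} collects what we need about $R$. In
Section~\ref{sec:cyc} we introduce the element $\omega$ and prove the one
identity on which the argument depends. Section~\ref{sec:EF} contains the
commutation relations and the exactness theorem, and Section~\ref{sec:cat}
identifies the Grothendieck groups.

\section{Quantum generalized Kac-Moody algebras and highest weight modules}
\label{sec:U}

As in \cite{KKO13}, the index set $I$ is finite. Let $(a_{ij})_{i,j\in I}$ be a
symmetrizable {\it Borcherds-Cartan matrix}. Thus
$a_{ii}\in\{2,0,-2,-4,\dots\}$, $a_{ij}\in\Z_{\le0}$ for $i\ne j$, and
$d_ia_{ij}=d_ja_{ji}$ for some fixed positive integers $d_i$. We call $i$
{\it real} if $a_{ii}=2$, and {\it imaginary} otherwise. Fix a weight lattice
$\mathtt P$, linearly independent simple roots $\alpha_i\in\mathtt P$, and
simple coroots $h_i\in\mathtt P^\vee=\Hom(\mathtt P,\Z)$ with
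$\la h_i,\alpha_j\ra=a_{ij}$. We write
$(\alpha_i|\lambda)=d_i\la h_i,\lambda\ra$ and
$\Qp=\sum_i\Z_{\ge0}\alpha_i$, and $|\beta|$ denotes the height of
$\beta\in\Qp$. Throughout, $\La\in\mathtt P$ is a weight with
$\la h_i,\La\ra\ge0$ for all $i$.

Put $q_i=q^{d_i}$, $[m]_i=(q_i^m-q_i^{-m})/(q_i-q_i^{-1})$ and
$[m]_i!=[1]_i\cdots[m]_i$. For $x=e_i$ or $f_i$, the symbol $x^{(m)}$ means
$x^m/[m]_i!$ if $i$ is real, and $x^m$ if $i$ is imaginary.

\begin{definition}\label{def:U}
The algebra $U_q(\g)$ over $\mathbb Q(q)$ has generators $e_i,f_i$ $(i\in I)$
and $q^h$ $(h\in\mathtt P^\vee)$, and the following relations, in which
$K_i=q^{d_ih_i}$:
\begin{enumerate}[{\rm(i)}]
\item $q^0=1$, $q^hq^{h'}=q^{h+h'}$,
$q^he_iq^{-h}=q^{\la h,\alpha_i\ra}e_i$,
$q^hf_iq^{-h}=q^{-\la h,\alpha_i\ra}f_i$;
\item $[e_i,f_j]=\delta_{ij}(K_i-K_i^{-1})/(q_i-q_i^{-1})$;
\item $[e_i,e_j]=[f_i,f_j]=0$ if $a_{ij}=0$;
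\item $\sum_{r+s=1-a_{ij}}(-1)^re_i^{(s)}e_je_i^{(r)}
=\sum_{r+s=1-a_{ij}}(-1)^rf_i^{(s)}f_jf_i^{(r)}=0$ if $i$ is real and $j\ne i$.
\end{enumerate}
\end{definition}

Let $V(\La)$ be the $U_q(\g)$-module generated by a vector $v_\La$ of weight
$\La$, subject to $e_iv_\La=0$ for all $i$, to
$f_i^{\la h_i,\La\ra+1}v_\La=0$ for real $i$, and to $f_iv_\La=0$ whenever
$\la h_i,\La\ra=0$.

\begin{proposition}[{\cite{Kang95, JKK05, KOP11}}]\label{prop:V}
The module $V(\La)$ is irreducible. It carries a non-degenerate symmetric
bilinear form such that $(v_\La,v_\La)=1$, distinct weight spaces are
orthogonal, and $(f_iv,v')=(v,e_iv')$.
\end{proposition}

The integral form $U_\A(\g)$ of \cite[\S9]{JKK05} is generated over $\A$ by the
$e_i^{(m)}$, the $f_i^{(m)}$, and a Cartan part which acts on weight spaces by
scalars in $\A$. We set
$$V_\A(\La)=U_\A(\g)v_\La,\qquad
V_\A(\La)^\vee=\{v\in V(\La)\mid (V_\A(\La),v)\subset\A\}.$$

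\begin{lemma}\label{lem:recog}
Let $V=\bigoplus_{\beta\in\Qp}V_{\La-\beta}$ be a $\mathbb Q(q)$-vector space
with operators $e_i$, $f_i$ of weights $\alpha_i$, $-\alpha_i$, and let $q^h$
act on $V_\mu$ by $q^{\la h,\mu\ra}$. Assume that
\begin{enumerate}[{\rm(a)}]
\item the relations {\rm(ii)} and {\rm(iii)} hold;
\item $f_i$ is locally nilpotent for every real $i$;
\item $V$ is generated under the $f_i$ by a non-zero vector $v\in V_\La$, and
$f_iv=0$ whenever $\la h_i,\La\ra=0$.
\end{enumerate}
Then $V$ is a $U_q(\g)$-module, and $v_\La\mapsto v$ defines an isomorphism
$V(\La)\simeq V$.
\end{lemma}

\begin{proof}
Let $i$ be real. Under $e_i,f_i,K_i^{\pm1}$, the space $V$ is a direct sum of
finite-dimensional simple $U_{q_i}(\mathfrak{sl}_2)$-modules. Let $S$ be the
second sum in (iv). On $V_\mu$ we have
$[e_i,f_i^{(m)}]=[\la h_i,\mu\ra-m+1]_if_i^{(m-1)}$, so the terms of $[e_i,S]$
cancel in pairs and $[e_i,S]=0$. Let $y$ be a lowest weight vector of a simple
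summand, of $h_i$-weight $-l$. Then $e_i^{l+1}Sy=Se_i^{l+1}y=0$. But $Sy$ has
$h_i$-weight $-l-2+a_{ij}<-l$, and $e_i^{l+1}$ is injective in such weights.
Hence $Sy=0$, and $Se_i^ky=0$ for all $k$. Thus $S=0$. The first sum in (iv)
vanishes by the symmetric argument, so $V$ is a $U_q(\g)$-module. We also have
$f_i^{\la h_i,\La\ra+1}v=0$ for real $i$. Hence $V$ is a non-zero quotient of
the irreducible module $V(\La)$.
\end{proof}

\section{The Khovanov-Lauda-Rouquier algebras}\label{sec:R}

Let $\kk=\bigoplus_{k\ge0}\kk_k$ be a graded commutative ring. We fix the
following polynomials in $\kk[u,v]$.
\begin{itemize}
\item For $i\ne j$, a polynomial $\cQ_{i,j}(u,v)=\cQ_{j,i}(v,u)$, homogeneous
of degree $-2(\alpha_i|\alpha_j)$ when $\deg u=2d_i$ and $\deg v=2d_j$. The
coefficient of $u^{-a_{ij}}$ is required to lie in $\kk_0^\times$.
\item For each $i$, a polynomial $\cP_i(u,v)$, homogeneous of degree
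$d_i(2-a_{ii})$ when $\deg u=\deg v=2d_i$. The coefficients of
$u^{1-a_{ii}/2}$ and $v^{1-a_{ii}/2}$ are required to lie in $\kk_0^\times$.
\end{itemize}
Thus $\cQ_{i,j}$ has degree $-a_{ij}$ in $u$, and $\cP_i$ has degree
$1-a_{ii}/2$ in each variable, with leading coefficients in $\kk_0^\times$. In
particular $\cP_i\in\kk_0^\times$ for real $i$.

The transposition $s_c=(c,c+1)\in S_n$ acts on $I^n$ and on
$\kk[x_1,\dots,x_n]$. We put $\partial_cf=(s_cf-f)/(x_c-x_{c+1})$.

\begin{definition}[{\cite{KOP12, KKO13}}]
The $\kk$-algebra $R(n)$ is generated by orthogonal idempotents $e(\nu)$
$(\nu\in I^n)$ with sum $1$, by elements $x_1,\dots,x_n$ commuting with each
other and with the $e(\nu)$, and by $\tau_1,\dots,\tau_{n-1}$. The remaining
relations are $\tau_ce(\nu)=e(s_c\nu)\tau_c$, $\tau_b\tau_c=\tau_c\tau_b$ for
$|b-c|>1$, and, for $f\in\kk[x_1,\dots,x_n]$,
\begin{align}
\bigl(\tau_cf-(s_cf)\tau_c\bigr)e(\nu)
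&=\delta_{\nu_c,\nu_{c+1}}\,\cP_{\nu_c}(x_c,x_{c+1})(\partial_cf)\,e(\nu),
\label{eq:tf}\\
\tau_c^2e(\nu)&=\begin{cases}
\bigl(\partial_c\cP_{\nu_c}(x_c,x_{c+1})\bigr)\tau_ce(\nu)&\text{if }\nu_c=\nu_{c+1},\\
\cQ_{\nu_c,\nu_{c+1}}(x_c,x_{c+1})e(\nu)&\text{if }\nu_c\ne\nu_{c+1},
\end{cases}\label{eq:tt}
\end{align}
together with the following braid relation. Write
$(u_1,u_2,u_3)=(x_c,x_{c+1},x_{c+2})$, $i=\nu_c$, $j=\nu_{c+1}$ and
$p_{rs}=\cP_i(u_r,u_s)/(u_r-u_s)$. Then
$(\tau_{c+1}\tau_c\tau_{c+1}-\tau_c\tau_{c+1}\tau_c)e(\nu)$ is zero if
$\nu_{c+2}\ne i$, is
$$p_{13}\bigl(\cQ_{i,j}(u_1,u_2)-\cQ_{i,j}(u_3,u_2)\bigr)e(\nu)$$
if $\nu_{c+2}=i\ne j$, and is
$$\bigl((p_{13}p_{23}-p_{21}p_{13}-p_{12}p_{23})\tau_c
+(p_{12}p_{23}+p_{13}p_{32}-p_{12}p_{13})\tau_{c+1}\bigr)e(\nu)$$
if $\nu_{c+2}=i=j$. The grading is given by $\deg e(\nu)=0$,
$\deg x_ce(\nu)=2d_{\nu_c}$ and
$\deg\tau_ce(\nu)=-(\alpha_{\nu_c}|\alpha_{\nu_{c+1}})$.
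\end{definition}

In the last case the coefficients of $\tau_c$ and $\tau_{c+1}$ are polynomials,
invariant under $s_c$ and $s_{c+1}$ respectively. The relations are therefore
stable under reversal of products, and $R(n)$ has an anti-involution $*$ fixing
the generators.

For $w\in S_n$, choose a reduced expression and let $\tau_w$ be the
corresponding product of the $\tau_c$.

\begin{theorem}[{\cite[\S2]{KOP12}; cf.\ \cite{KL09, R08}}]\label{thm:basis}
The elements $\tau_wx_1^{k_1}\cdots x_n^{k_n}e(\nu)$, for $w\in S_n$,
$k_c\ge0$ and $\nu\in I^n$, form a $\kk$-basis of $R(n)$.
\end{theorem}

The theorem is stated in \cite{KOP12} over a field and is used in \cite{KKO13}
in the present generality. Its proof does not depend on the base ring. The
relations show that these elements span. For independence, one orders $I$ and
lets $R(n)$ act on $\bigoplus_\nu\kk[x_1,\dots,x_n]e(\nu)$, with $\tau_ce(\nu)$
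acting by $\cP_{\nu_c}(x_c,x_{c+1})\partial_c$, by $s_c$, or by
$\cQ_{\nu_{c+1},\nu_c}(x_c,x_{c+1})s_c$ according as $\nu_c$ is equal to, less
than, or greater than $\nu_{c+1}$. After the $x_b-x_c$ are inverted,
$\tau_we(\nu)$ acts as $w$ times a non-zero-divisor, plus terms involving
shorter permutations.

For $\beta\in\Qp$ of height $n$, let $I^\beta$ be the set of $\nu\in I^n$ with
$\sum_c\alpha_{\nu_c}=\beta$. Put $e(\beta)=\sum_{\nu\in I^\beta}e(\nu)$ and
$R(\beta)=R(n)e(\beta)$. We regard $R(m,n)=R(m)\otimes_\kk R(n)$ as a
subalgebra of $R(m+n)$, and $R(n)$ as the subalgebra $R(n)\otimes1$ of
$R(n,1)$. We write $e(n,i)=1\otimes e(i)$ and
$e(\beta,i)=e(\beta)\otimes e(i)$ for the corresponding idempotents of
$R(n+1)$.

By Theorem~\ref{thm:basis}, $R(m+n)$ is a free right $R(m,n)$-module on the
$\tau_w$, where $w$ runs over the minimal length representatives of
$S_{m+n}/(S_m\times S_n)$. In particular,
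\begin{equation}\label{eq:cosets}
R(n+1)=\bigoplus_{c=1}^{n+1}\tau_c\cdots\tau_n\,R(n,1)
=\bigoplus_{b=0}^{n}\tau_b\cdots\tau_1\,R(1,n),
\end{equation}
where the products with $c=n+1$ and $b=0$ are empty.

\begin{lemma}\label{lem:mackey}
There is an isomorphism of $(R(n),R(n))$-bimodules
$$\bigl(R(n)\otimes_{R(n-1)}R(n)\bigr)\oplus R(n,1)\xrightarrow{\ \sim\ }R(n+1),
\qquad (y\otimes z,f)\mapsto y\tau_nz+f.$$
For $n=0$ the first summand is understood to be zero.
\end{lemma}

\begin{proof}
The map is well defined because $\tau_n$ commutes with $R(n-1)$. By
\eqref{eq:cosets}, the right $R(n)$-modules $R(n)\otimes_{R(n-1)}R(n)$ and
$R(n+1)/R(n,1)$ are free, with bases
$$\tau_c\cdots\tau_{n-1}x_n^k\,e(n-1,j)\otimes1\qquad\text{and}\qquad
\tau_c\cdots\tau_nx_{n+1}^k\,e(n,j),$$
where $1\le c\le n$, $k\ge0$ and $j\in I$. By \eqref{eq:tf}, the map takes the
first basis to the second.
\end{proof}

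Define the {\it intertwiner} $\varphi_c\in R(n)$ by
$$\varphi_ce(\nu)=\begin{cases}
\bigl(\tau_c(x_c-x_{c+1})+\cP_{\nu_c}(x_c,x_{c+1})\bigr)e(\nu)&\text{if }\nu_c=\nu_{c+1},\\
\tau_ce(\nu)&\text{if }\nu_c\ne\nu_{c+1}.\end{cases}$$

\begin{lemma}\label{lem:phi}
For a polynomial $f$ we have $\varphi_cfe(\nu)=(s_cf)e(s_c\nu)\varphi_c$, and
$$\varphi_c^*\varphi_c\,e(\nu)=\begin{cases}
-\cP_{\nu_c}(x_c,x_{c+1})\cP_{\nu_c}(x_{c+1},x_c)e(\nu)&\text{if }\nu_c=\nu_{c+1},\\
\cQ_{\nu_c,\nu_{c+1}}(x_c,x_{c+1})e(\nu)&\text{if }\nu_c\ne\nu_{c+1}.\end{cases}$$
\end{lemma}

\begin{proof}
Only the case $\nu_c=\nu_{c+1}$ needs proof. Omit $e(\nu)$ and the index $c$,
and put $\delta=x_c-x_{c+1}$, $P=\cP_{\nu_c}(x_c,x_{c+1})$ and $P'=sP$. By
\eqref{eq:tf},
$$\varphi f=\tau f\delta+Pf=(sf)\tau\delta+P(sf-f)+Pf=(sf)\varphi.$$
Applying $*$ gives $\varphi^*f=(sf)\varphi^*$. Also
$\tau\delta=-\delta\tau-2P$, so $\varphi^*=\delta\tau+P=-\varphi$. By
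\eqref{eq:tt}, $\varphi^*\tau=(P'-P)\tau+P\tau=P'\tau$. Hence
$\varphi^*\varphi=P'\tau\delta+P'\varphi^*=P'(\tau\delta-\varphi)=-P'P$.
\end{proof}

\section{The cyclotomic quotient $\RL$}\label{sec:cyc}

For each $i$, fix a monic polynomial $a_i^\La(u)\in\kk[u]$ of degree
$\la h_i,\La\ra$ in $u$, which is homogeneous when $\deg u=2d_i$. For $n\ge1$,
put $\sa=\sum_{\nu\in I^n}a^\La_{\nu_1}(x_1)e(\nu)\in R(n)$. This element is
compatible with the inclusions $R(n)\subset R(n+1)$, and $\sa^*=\sa$.

\begin{definition}
Let $J_n=R(n)\,\sa\,R(n)$ for $n\ge1$, and let $J_0=0$. The {\it cyclotomic
Khovanov-Lauda-Rouquier algebras} are $\RL(n)=R(n)/J_n$ and
$\RL(\beta)=\RL(n)e(\beta)$, where $n=|\beta|$.
\end{definition}

Fix $n\ge0$. Write $R=R(n+1)$, $J=J_n$ and $t=x_{n+1}$. Since $t$ and the
$e(n,i)$ commute with $R(n)$, we have $JR(n,1)=R(n,1)J$. Hence
$$X=R/(JR+RJ)=\RL(n)\otimes_{R(n)}R\otimes_{R(n)}\RL(n)$$
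is an $(R(n,1),R(n,1))$-bimodule. Let $\pi\colon X\to\RL(n+1)$ be the canonical
surjection, and put
$$\omega=\tau_n\cdots\tau_1\,\sa\,\tau_1\cdots\tau_n\in R.$$
Note that $\omega$ commutes with every $e(\nu)$, $\nu\in I^{n+1}$.

\begin{lemma}\label{lem:ker}
The kernel of $\pi$ is the image of $\omega R(n,1)$ in $X$.
\end{lemma}

\begin{proof}
The element $\sa$ commutes with $R(1,n)$. Using both decompositions in
\eqref{eq:cosets}, we get
$$J_{n+1}=\sum_{b=0}^n\tau_b\cdots\tau_1\,\sa\,R
=\sum_{b=0}^n\sum_{c=1}^{n+1}\tau_b\cdots\tau_1\,\sa\,\tau_c\cdots\tau_n\,R(n,1).$$
The terms with $b<n$ lie in $JR$. The terms with $c>1$ lie in $RJ$, because
$\sa$ commutes with $\tau_c\cdots\tau_n$. The remaining term is
$\omega R(n,1)$.
\end{proof}

Now fix $i\in I$ as well. For $\nu\in I^n$, define polynomials
\begin{align*}
D_\nu&=\prod_{\nu_c=i}(x_c-t),\\
N_\nu&=a_i^\La(t)\prod_{\nu_c\ne i}\cQ_{i,\nu_c}(t,x_c)
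\prod_{\nu_c=i}\bigl(-\cP_i(x_c,t)\cP_i(t,x_c)\bigr),
\end{align*}
where $c$ runs over $1,\dots,n$. As polynomials in $t$, both have leading
coefficient in $\kk_0^\times$. For $\nu\in I^\beta$,
\begin{equation}\label{eq:deg}
\deg_tN_\nu-2\deg_tD_\nu
=\la h_i,\La\ra-\sum_{\nu_c\ne i}a_{i,\nu_c}+\sum_{\nu_c=i}\bigl((2-a_{ii})-2\bigr)
=\la h_i,\La-\beta\ra.
\end{equation}

\begin{proposition}\label{prop:key}
For every $\nu\in I^n$, we have
$$D_\nu\,\omega\,D_\nu\,e(\nu,i)=N_\nu\,e(\nu,i)\qquad\text{in }X.$$
\end{proposition}

\begin{proof}
Put $e=e(\nu,i)$ and $G_c=\varphi_c\cdots\varphi_n$, with $G_{n+1}=1$. We
compute $e\,G_1^*\,\sa\,G_1e$ in two ways. By Lemma~\ref{lem:phi}, for
$1\le c\le n$ the element $G_{c+1}e$ has left idempotent
$e(\nu_1,\dots,\nu_c,i,\nu_{c+1},\dots,\nu_n)$, and
$$f(x_c,x_{c+1})\,G_{c+1}=G_{c+1}\,f(x_c,t)$$
for any polynomial $f$ in two variables. Likewise
$\sa\,G_1e=G_1\,a_i^\La(t)e$. Replacing
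$\varphi_1^*\varphi_1,\dots,\varphi_n^*\varphi_n$ in turn by the polynomials of
Lemma~\ref{lem:phi}, and moving each of them to the right, we find
\begin{equation}\label{eq:first}
e\,G_1^*\,\sa\,G_1e=N_\nu e\qquad\text{in }R.
\end{equation}

On the other hand, the definition of $\varphi_c$ gives
$$G_ce=\begin{cases}
\tau_cG_{c+1}(x_c-t)e+G_{c+1}\cP_i(x_c,t)e&\text{if }\nu_c=i,\\
\tau_cG_{c+1}e&\text{if }\nu_c\ne i.\end{cases}$$
Multiply on the left by $\sa\,\tau_1\cdots\tau_{c-1}$. This element belongs to
$J$ and commutes with $G_{c+1}$, so the term containing $\cP_i(x_c,t)$ falls
into $RJ$. Doing this for $c=1,\dots,n$, we obtain
$$\sa\,G_1e\equiv\sa\,\tau_1\cdots\tau_nD_\nu e\pmod{RJ}.$$
Applying $*$ gives
$e\,G_1^*\,\sa\equiv eD_\nu\tau_n\cdots\tau_1\sa\pmod{JR}$. Therefore, in $X$,
$$e\,G_1^*\,\sa\,G_1e=e\,G_1^*\,\sa\,\tau_1\cdots\tau_nD_\nu e
=eD_\nu\,\omega\,D_\nu e.\qedhere$$
\end{proof}

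\begin{corollary}\label{cor:nil}
If $i$ is real and $m>\deg_tN_\nu$, then $e(\nu,i^m)=0$ in $\RL(n+m)$. Here
$i^m$ is the sequence $(i,\dots,i)$ of length $m$.
\end{corollary}

\begin{proof}
Consider the polynomials $f$ such that $fe(\nu,i^m)=0$ in $\RL(n+m)$. By
\eqref{eq:first}, $N_\nu$ is one of them. Let $n<c<n+m$, and recall that
$\cP_i$ is a unit. This set of polynomials is stable under $s_c$, since
$\varphi_c^*f\varphi_c\,e(\nu,i^m)=-\cP_i^2(s_cf)e(\nu,i^m)$. It is then stable
under $\partial_c$ by \eqref{eq:tf}. So it contains
$\partial_{n+d}\cdots\partial_{n+1}N_\nu$, where $d=\deg_tN_\nu$. Up to sign,
this is the leading coefficient of $N_\nu$, which is a unit.
\end{proof}

\section{The functors $\EL_i$ and $\FL_i$}\label{sec:EF}

Let $\Mod(\RL(\beta))$ be the category of graded left $\RL(\beta)$-modules,
with the degree shift $(qM)_k=M_{k-1}$. For $M\in\Mod(\RL(\beta))$ and
$N\in\Mod(\RL(\beta+\alpha_i))$, set
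$$\EL_iN=e(\beta,i)N,\qquad
\FL_iM=\RL(\beta+\alpha_i)e(\beta,i)\otimes_{\RL(\beta)}M.$$

\begin{theorem}\label{thm:main}
Let $\beta\in\Qp$, $i\in I$ and $\ell=\la h_i,\La-\beta\ra$. On
$\Mod(\RL(\beta))$ there are natural isomorphisms
\begin{enumerate}[{\rm(i)}]
\item $\EL_j\FL_i\simeq q^{-(\alpha_i|\alpha_j)}\FL_i\EL_j$ for $j\ne i$;
\item $\EL_i\FL_i\simeq q_i^{-a_{ii}}\FL_i\EL_i\oplus
\bigoplus_{k=0}^{\ell-1}q_i^{2k}\Id$ if $\ell\ge0$;
\item $q_i^{-a_{ii}}\FL_i\EL_i\simeq\EL_i\FL_i\oplus
\bigoplus_{k=0}^{-\ell-1}q_i^{-2k-2}\Id$ if $\ell<0$.
\end{enumerate}
\end{theorem}

These are Theorems 5.1 and 5.2 of \cite{KKO13}. (The shift in (iii) is
misprinted as $q_i^{2k-2}$ in the preprint version of that paper.)

We first translate the statement into bimodules. Put $n=|\beta|$ and
$H=\RL(\beta)$. For $j\in I$, let
$$X_j=e(n,j)\,X\,e(\beta,i),\qquad
Y_j=\RL(n)e(n-1,i)\otimes_{\RL(n-1)}e(n-1,j)H,$$
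with $Y_j=0$ if $n=0$. The functor $\FL_i\EL_j$ is $Y_j\otimes_H-$, and
$\EL_j\FL_i$ is $\pi(X_j)\otimes_H-$. Tensoring Lemma~\ref{lem:mackey} with
$\RL(n)$ on both sides and multiplying by idempotents, we get
\begin{equation}\label{eq:X}
X_j\simeq q^{-(\alpha_i|\alpha_j)}Y_j\quad(j\ne i),\qquad
X_i\simeq q_i^{-a_{ii}}Y_i\oplus H[t].
\end{equation}
Here $y\otimes z\in Y_j$ corresponds to $y\tau_nz$, and $1\in H[t]$ to
$e(\beta,i)$. Since $\omega$ commutes with the idempotents,
Lemma~\ref{lem:ker} gives
\begin{equation}\label{eq:kerX}
X_j\cap\Ker\pi=0\quad(j\ne i),\qquad X_i\cap\Ker\pi=\omega H[t].
\end{equation}
In what follows, $\omega$ stands for $\omega e(\beta,i)\in X_i$.

Let $H((t^{-1}))$ be the ring of Laurent series in $t^{-1}$ over $H$, with $t$
central. Put
$$\rho=\frac{\cP_i(x_n,t)}{t-x_n}=\cP_i(x_n,t)\sum_{k\ge0}x_n^kt^{-k-1}.$$
This series commutes with $\RL(n-1)$. By \eqref{eq:X}, we may therefore define
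an $(H,H)$-bimodule map $\theta\colon X_i\to H((t^{-1}))$ by
$$\theta(f)=f\quad(f\in H[t]),\qquad
\theta(y\tau_nz)=y\rho z\quad(y\otimes z\in Y_i).$$
It preserves degrees, with $\deg t=2d_i$.

\begin{lemma}\label{lem:theta}
The map $\theta$ commutes with left and with right multiplication by $t$.
Moreover,
$$\theta(\omega)=\gamma\,t^\ell+(\text{terms of lower degree in }t)$$
with $\gamma$ invertible in $H$.
\end{lemma}

\begin{proof}
For $y\otimes z\in Y_i$, the relation \eqref{eq:tf} gives
\begin{align*}
t\cdot y\tau_nz&=y\tau_nx_nz+y\,\cP_i(x_n,t)z,\\
y\tau_nz\cdot t&=yx_n\tau_nz+y\,\cP_i(x_n,t)z.
\end{align*}
The map $\theta$ sends both to $y\bigl(x_n\rho+\cP_i(x_n,t)\bigr)z=t\,y\rho z$.
This proves the first assertion. Hence Proposition~\ref{prop:key} yields
$D_\nu\,\theta(\omega e(\nu,i))\,D_\nu=N_\nu e(\nu)$ for $\nu\in I^\beta$. As
$D_\nu$ is invertible in $H((t^{-1}))$, we obtain
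$$\theta(\omega)=\sum_{\nu\in I^\beta}N_\nu D_\nu^{-2}\,e(\nu),$$
and the second assertion follows from \eqref{eq:deg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is contained in \eqref{eq:X} and \eqref{eq:kerX}.

For $r\in\Z$, let $\theta_r\colon X_i\to t^rH[t]$ be $\theta$ followed by
deletion of the terms of degree less than $r$ in $t$. It is a map of graded
$(H,H)$-bimodules. Suppose that $\theta_r$ maps a graded sub-bimodule
$Z\subset X_i$ bijectively onto $t^rH[t]$. Then the quotient map and $\theta_r$
together give an isomorphism $X_i\simeq(X_i/Z)\oplus t^rH[t]$. Consequently
\begin{equation}\label{eq:split}
\Ker\theta_m\simeq(X_i/Z)\oplus\bigoplus_{k=r}^{m-1}q_i^{2k}H
\qquad\text{for all }m\ge r.
\end{equation}

This applies to $Z=H[t]$ with $r=0$. It also applies to $Z=X_i\cap\Ker\pi$ with
$r=\ell$. Indeed, by Lemma~\ref{lem:theta} the composite
$$H[t]\longrightarrow\omega H[t]=Z\xrightarrow{\ \theta_\ell\ }t^\ell H[t],
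\qquad f\mapsto\theta_\ell(\omega f),$$
sends $ht^k$ to $\gamma h\,t^{\ell+k}$ plus lower terms, so it is bijective.
The first arrow is surjective, so the second is bijective. Comparing the two
instances of \eqref{eq:split} for $m=\max(0,\ell)$, we get
$$q_i^{-a_{ii}}Y_i\oplus\bigoplus_{k=0}^{m-1}q_i^{2k}H
\ \simeq\ \Ker\theta_m\ \simeq\
\pi(X_i)\oplus\bigoplus_{k=\ell}^{m-1}q_i^{2k}H.$$
This is (ii) if $\ell\ge0$, and (iii) if $\ell<0$.
\end{proof}

\begin{remark}
For real $i$ we have $\theta(y\tau_nz)=\cP_i\sum_{k\ge0}yx_n^kz\,t^{-k-1}$. So
the isomorphism (ii) is given by $y\otimes z\mapsto y\tau_nz$ together with
$1,t,\dots,t^{\ell-1}$, and (iii) is given by
$y\otimes z\mapsto\bigl(y\tau_nz,(\cP_i\,yx_n^kz)_{0\le k<-\ell}\bigr)$. Up to
the unit $\cP_i$, these are the maps whose invertibility is required in
\cite{R08}. For imaginary $i$, only the case (ii) occurs.
\end{remark}

\begin{theorem}\label{thm:exact}
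For every $n\ge0$, the algebra $\RL(n+1)$ is finitely generated and projective
as a left and as a right $\RL(n)$-module. Consequently, $\EL_i$ and $\FL_i$ are
exact and preserve finitely generated projective modules. If $\kk_0$ is a
field, they also preserve modules of finite dimension over $\kk_0$.
\end{theorem}

\begin{proof}
We treat the right module by induction on $n$; the left module is then handled
by $*$. For $n\ge1$, the induction hypothesis shows that
$\RL(n)\otimes_{\RL(n-1)}\RL(n)$ is a finitely generated projective right
$\RL(n)$-module. Hence so is its direct summand $Y_j$, which is zero for $n=0$.
By Theorem~\ref{thm:main}, $e(n,j)\RL(n+1)e(\beta,i)$ is a direct summand of a
finite direct sum of shifts of $Y_j$ and $H$. Summing over $\beta$, $i$ and $j$
completes the induction.

It follows that $\FL_i$ is exact and preserves finite-dimensional modules, and
that $\EL_i$ preserves finitely generated projective modules. The other
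assertions are clear from the definitions.
\end{proof}

\section{Categorification of $V(\La)$}\label{sec:cat}

In this section $\kk_0$ is a field. We write $\Proj(\RL(\beta))$ and
$\Rep(\RL(\beta))$ for the categories of finitely generated projective and of
finite-dimensional graded modules. The direct sums over $\beta$ of their
Grothendieck groups are $[\Proj(\RL)]$ and $[\Rep(\RL)]$, and the summand
indexed by $\beta$ is given the weight $\La-\beta$. The symbol $\HOM$ denotes
the graded space of homomorphisms of all degrees.

By Theorem~\ref{thm:exact}, $\RL(\beta)$ is a finitely generated $\kk$-module,
so its grading is bounded below. The ideal $\kk_{>0}\RL(\beta)$ therefore has
finite codimension, kills every simple graded module, and has nilpotent degree
zero part. Hence, up to shift, there are finitely many simple graded modules
$L$. Each is finite-dimensional and has a projective cover $P_L$. The classes
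$[L]$ and $[P_L]$ are $\A$-bases of the two Grothendieck groups.

Let $e_i$ and $f_i$ be the operators induced on these groups by
$$\mathcal E^\La_i=\EL_i,\qquad
\mathcal F^\La_i=q_i^{1-\la h_i,\La-\beta\ra}\FL_i
\quad\text{on }\Mod(\RL(\beta)).$$
With these shifts, Theorem~\ref{thm:main} becomes the relation (ii) of
Definition~\ref{def:U}. If $i\ne j$ and $a_{ij}=0$, then
$\cQ_{i,j}\in\kk_0^\times$. Multiplication by $\tau_{n+1}$, where $n=|\beta|$,
then gives $\FL_i\FL_j\simeq\FL_j\FL_i$ on $\Mod(\RL(\beta))$, and likewise
$\EL_i\EL_j\simeq\EL_j\EL_i$. So the relation (iii) holds as well.

Next we introduce divided powers. For real $i$, the algebra $R(m\alpha_i)$
becomes the nil Hecke algebra when each $\tau_c$ is divided by $\cP_i$. It is a
graded matrix algebra over $\kk[x_1,\dots,x_m]^{S_m}$, and its regular module
is, up to shift, a sum of $[m]_i!$ copies of one column
\cite[\S2.2]{KL09}, \cite[\S3.1]{R08}. Let $b_{i,m}$ be a diagonal matrix unit.
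For imaginary $i$, let $b_{i,m}=1\in R(m\alpha_i)$. In both cases $b_{i,m}$
generates $R(m\alpha_i)$ as a two-sided ideal. If $a_{ii}\ne0$, then
\begin{equation}\label{eq:C}
C=b_{i,m}R(m\alpha_i)b_{i,m}\quad\text{satisfies}\quad C=\kk_0\oplus C_{>0}.
\end{equation}
For $a_{ii}<0$, this is because all the $x_c$ and $\tau_c$ have positive
degree.

With $b=e(\beta)\otimes b_{i,m}$, define
$$E_i^{(m)}N=bN,\qquad
F_i^{(m)}M=\RL(\beta+m\alpha_i)\,b\otimes_{\RL(\beta)}M.$$
These functors are direct summands of $(\EL_i)^m$ and $(\FL_i)^m$, and
$F_i^{(m)}$ is left adjoint to $E_i^{(m)}$. On each weight space they induce
$e_i^{(m)}$ and $f_i^{(m)}$, up to a power of $q$. In particular, both
Grothendieck groups are stable under the divided powers.

For a simple module $L$, let
$\varepsilon_i(L)=\max\{m\ge0\mid(\EL_i)^mL\ne0\}$.

\begin{lemma}\label{lem:simple}
Assume $a_{ii}\ne0$. Let $L$ and $L'$ be simple $\RL(\beta)$-modules with
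$\varepsilon_i(L)=\varepsilon_i(L')=m\ge1$. Then $E_i^{(m)}L$ is simple, and
$$\HOM(L,L')\simeq\HOM(E_i^{(m)}L,E_i^{(m)}L').$$
\end{lemma}

\begin{proof}
Let $n=|\beta|$, and let $\se_r$ be the sum of the $e(\nu)$ for which
$\nu\in I^\beta$ ends in $i^r$. Let $\Gamma$ be the quotient of $\RL(\beta)$ by
the ideal generated by $\se_{m+1}$, and put
$b=e(\beta-m\alpha_i)\otimes b_{i,m}$. Then $L$ and $L'$ are simple
$\Gamma$-modules not killed by $b$. As for any idempotent, $bL$ and $bL'$ are
simple $b\Gamma b$-modules, and
$\HOM_\Gamma(L,L')\simeq\HOM_{b\Gamma b}(bL,bL')$.

Let $w\ne1$ be of minimal length in $w(S_{n-m}\times S_m)$. Then
$w(n-m)>n-m$, so $\se_m\tau_w\se_m=\se_m\tau_w\se_{m+1}$, which vanishes in
$\Gamma$. Since $\se_m$ commutes with $R(n-m,m)$, it follows that
$\se_m\Gamma\se_m$ is a quotient of $R(\beta-m\alpha_i)\otimes R(m\alpha_i)$.
Hence $b\Gamma b$ is a quotient of $R(\beta-m\alpha_i)\otimes C$. The submodule
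$C_{>0}\,bL$ is proper for degree reasons, so it is zero, and the same holds
for $L'$. By \eqref{eq:C}, $b\Gamma b$ thus acts on $bL$ and $bL'$ through
$R(\beta-m\alpha_i)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:gen}
Assume $a_{ii}\ne0$ for all $i$. Then $\HOM(L,L)=\kk_0$ for every simple module
$L$, and $[\Proj(\RL)]$ is spanned over $\A$ by the elements
$f_{i_1}^{(m_1)}\cdots f_{i_r}^{(m_r)}[\RL(0)]$.
\end{proposition}

\begin{proof}
We use induction on $|\beta|$. The case $\beta=0$ is clear, since
$\RL(0)=\kk$. Let $\beta\ne0$, and let $L$ be a simple $\RL(\beta)$-module.
Choose $i$ with $m=\varepsilon_i(L)\ge1$, and put $N=E_i^{(m)}L$. By
Lemma~\ref{lem:simple}, $N$ is simple and $\HOM(L,L)=\HOM(N,N)=\kk_0$.

For a simple module $L'$, we have
$\HOM(F_i^{(m)}P_N,L')=\HOM(P_N,E_i^{(m)}L')$. This is zero if
$\varepsilon_i(L')<m$. If $\varepsilon_i(L')=m$, it equals $\HOM(L,L')$ by
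Lemma~\ref{lem:simple}. Therefore
$$[F_i^{(m)}P_N]\in[P_L]+\sum_{\varepsilon_i(L')>m}\A\,[P_{L'}].$$
The left-hand side lies in the stated span by induction. Downward induction on
$m\le|\beta|$, with $i$ fixed, shows that $[P_L]$ does too.
\end{proof}

\begin{theorem}\label{thm:cat}
Assume that $\kk_0$ is a field and that $a_{ii}\ne0$ for all $i\in I$. Then the
functors $\mathcal E_i^\La$ and $\mathcal F_i^\La$ make the Grothendieck groups
into $U_\A(\g)$-modules, and
$$[\Proj(\RL)]\simeq V_\A(\La),\qquad[\Rep(\RL)]\simeq V_\A(\La)^\vee.$$
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:recog} to $V=\mathbb Q(q)\otimes_\A[\Proj(\RL)]$ and
$v=[\RL(0)]$. Condition (a) was checked above, and (b) follows from
Corollary~\ref{cor:nil}. Condition (c) follows from
Proposition~\ref{prop:gen}, because $\RL(\alpha_i)=0$ when
$\la h_i,\La\ra=0$. Thus $V\simeq V(\La)$. The lattice $[\Proj(\RL)]$ contains
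$v$ and is stable under $U_\A(\g)$. By Proposition~\ref{prop:gen} it is
contained in $U_\A(\g)v$. Hence it equals $V_\A(\La)$.

For the second isomorphism, put
$$\kappa(\beta)=\sum_c\bigl((\alpha_{\nu_c}|\La)-d_{\nu_c}\bigr)
-\sum_{b<c}(\alpha_{\nu_b}|\alpha_{\nu_c}),$$
which does not depend on the choice of $\nu\in I^\beta$. It satisfies
\begin{equation}\label{eq:kappa}
\kappa(\beta+\alpha_i)-\kappa(\beta)=d_i\bigl(\la h_i,\La-\beta\ra-1\bigr).
\end{equation}
Let $P^*$ denote a left module $P$ regarded as a right module through $*$.
Define an $\A$-bilinear pairing $[\Proj(\RL)]\times[\Rep(\RL)]\to\A$ by
$$B([P],[M])=q^{\kappa(\beta)}\dim_q\bigl(P^*\otimes_{\RL(\beta)}M\bigr)$$
for $\RL(\beta)$-modules $P$ and $M$, distinct weights being orthogonal. Here
$\dim_q$ is the graded dimension over $\kk_0$.

For an idempotent $e$ of degree zero,
$(\RL(\beta)e)^*\otimes_{\RL(\beta)}M=\HOM(\RL(\beta)e^*,M)$. The map
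$e\mapsto e^*$ permutes the classes of primitive idempotents, and
$\HOM(L,L)=\kk_0$ for simple $L$. So the matrix of $B$ in the bases $[P_L]$ and
$[L]$ is monomial, with powers of $q$ as its non-zero entries. Thus $B$ is
perfect on each weight space.

Associativity of the tensor product gives
$$(\FL_iP)^*\otimes M\simeq P^*\otimes\EL_iM,\qquad
(\EL_iP)^*\otimes M\simeq P^*\otimes\FL_iM.$$
With \eqref{eq:kappa}, these become $B(f_iy,z)=B(y,e_iz)$ and
$B(e_iy,z)=B(y,f_iz)$. Define $\iota\colon[\Rep(\RL)]\to V(\La)$ by
$(y,\iota z)=B(y,z)$ for all $y\in V_\A(\La)$. Since $B$ is perfect, $\iota$ is
a weight-preserving bijection onto $V_\A(\La)^\vee$. By
Proposition~\ref{prop:V} it commutes with $e_i$ and $f_i$, and hence with their
divided powers.
\end{proof}

\end{document}
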